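\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mst}{\overline{\mathcal{M}}}
\newcommand{\Mco}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}

\title{Stable Curves over Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex Fano manifold of dimension at least three carries no family of stable pointed curves with smooth general fibre and maximal variation. The bound is sharp. It follows that every family of stable pointed curves over a Fano manifold of Picard number one, other than $\PP^1$, is constant. For any projective base with finite moduli map, we bound the number of parameters of a rational curve not contained in the discriminant by a linear function of its degree.
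\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Restrictions on the base of a family of curves go back to the work of Parshin \cite{pa} and Arakelov \cite{ar} on the Shafarevich conjecture. A non-isotrivial family of curves of genus at least two over $\PP^1$ has at least three singular fibres, and Beauville \cite{be} showed that four are needed if the family is semistable. In higher dimension, the base of a smooth family of maximal variation is of log general type; by Viehweg--Zuo \cite{vz} and Campana--P\u{a}un \cite{cp}, this holds even for canonically polarized fibres of any dimension. Projective varieties over which all smooth families of curves are isotrivial are studied in \cite{dpm}. These results force the discriminant of a family of stable curves over a projective variety $X$ to be large. They do not restrict $X$ itself, and indeed the smooth rational varieties $\Mco_{0,n}$ carry such families in every dimension.

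Here we settle the question for Fano manifolds. We prove that a Fano manifold of positive dimension which carries a family of stable pointed curves, with smooth general fibre and maximal variation, is either $\PP^1$ or a del Pezzo surface of degree at most $5$. Nothing is assumed about the genus, the number of marked points or the singularities of the discriminant. The examples $\Mco_{0,4}$ and $\Mco_{0,5}$ show that both cases occur.

Our starting point is that the branches of the boundary of the moduli stack have anti-nef normal bundles. The idea of using this fact to control moving curves is due to Keel and McKernan \cite{km}, who applied it to the extremal rays of $\Mco_{0,n}$; see also Castravet and Tevelev \cite{ct}. This is the closest earlier work known to us. The special case of projective space follows quickly from that idea and may be known to experts. For a general Fano manifold one also has to control the way in which rational curves break, and this is the main new step.

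We now describe the contents of each section.

Section \ref{setting} recalls what we need about stable curves. We cut a family into parts with smooth general fibre, and we attach a Cartier divisor to a node which persists along a compact subvariety of the base.

Section \ref{ruled} treats families over a $\PP^1$-bundle over a projective curve. If the general fibre is smooth, the moduli of such a family vary in at most one direction.

In section \ref{breaking} we show that no node persists along a whole degenerate rational curve which can be smoothed out of the discriminant. We deduce that a line which leaves the discriminant is rigid and that a conic moves in at most one parameter. When the moduli map is finite, a rational curve of degree $\delta$ moves in at most $3\delta-3$ parameters (Theorem \ref{linear}).

Section \ref{fano} contains the main result, Theorem \ref{main}, and its consequence for Fano manifolds of Picard number one. It also has examples concerning the hypotheses. In particular, our results are about the moduli stack, and the coarse spaces $\Mco_g$ receive finite morphisms from projective spaces of every dimension.

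Appendix \ref{app} derives from Arakelov's theorem the well-known positivity property of the cotangent classes that is used throughout.

\section{The general setting}
\label{setting}

This section fixes the terminology and collects the facts about nodes on which the later arguments rest. We work over $\mathbb{C}$, and varieties are integral.

\subsection{Review of stable curves}

Let $2g-2+n>0$. We write $\Mst_{g,n}$ for the stack of stable $n$-pointed curves of genus $g$ and $\Mco_{g,n}$ for its coarse moduli space, which is projective \cite{dm,kn}.

A \emph{family} on a scheme $X$ is a morphism $f:X\to\Mst_{g,n}$, for some $g$ and $n$. We denote the corresponding curve by $\CC\to X$ and the induced map to the coarse space by $\bar f$. We call $f$ \emph{constant} or \emph{finite} if $\bar f$ is, and the \emph{image} of $f$ means the image of $\bar f$. The family has \emph{maximal variation} if $\bar f$ is generically finite. We write $L_f$ for the pull-back by $\bar f$ of an ample line bundle.

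We say that $f$ is \emph{nonsingular} at $x\in X$ if $\CC_x$ is smooth. The remaining points form the \emph{discriminant}. If $X$ is a variety and $f$ is generically nonsingular, the discriminant is empty or of pure codimension one.

\begin{lemma}
\label{hyperbolic}
An everywhere nonsingular family on $\PP^1$, $\mathbb{A}^1$ or $\mathbb{G}_m$ is constant.
\end{lemma}

\begin{proof}
Restrict the family to $\mathbb{G}_m$ and pull it back to $\mathbb{C}$ by the exponential map. The resulting moduli map lifts to Teichm\"uller space, which is a bounded domain \cite{bers}. Now apply Liouville's theorem.
\end{proof}

Let $\psi_i$ be the cotangent line at the $i$-th marked point. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}
\label{psi}
Let $f:B\to\Mst_{g,n}$ be a generically nonsingular family on a smooth projective curve, and let $1\leq i\leq n$. Then $\deg f^*\psi_i\geq 0$, with equality if and only if $f$ is constant.
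\end{lemma}

\subsection{The parts of a family}

\begin{definition}
A family $f$ on a variety $X$ is \emph{split} if it is obtained from finitely many generically nonsingular families on $X$ by gluing pairs of marked points. These families are the \emph{parts} of $f$. The sections of $\CC\to X$ created by the gluing are the \emph{gluing nodes}.
\end{definition}

\begin{lemma}
\label{split}
A family on a normal variety $X$ splits on a connected finite \'etale cover of $X$.
\end{lemma}

\begin{proof}
The dual graph of the geometric generic fibre determines a clutching morphism $\prod_v\Mst_{g_v,n_v}\to\Mst_{g,n}$. It is representable, finite and unramified \cite[II, \S 3]{kn}. Its pull-back to $X$ is surjective. Let $X'$ be a reduced irreducible component of this pull-back which dominates $X$. Since $X$ is normal, $X'\to X$ is \'etale \cite[18.10.1]{ega}. On $X'$ the family is obtained by gluing, and the gluing accounts for all nodes of the generic fibre. Hence the pieces are generically nonsingular.
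\end{proof}

If $S\to Z$ is a smooth proper morphism of normal varieties with fibres $\PP^1$, every finite \'etale cover of $S$ comes from $Z$. So a family on $S$ splits after a finite \'etale base change on $Z$.

\begin{remark}
\label{parts}
Let $f$ be a split family on $X$. The following facts will be used repeatedly.
\begin{enumerate}
\item Since clutching is finite, $f$ is constant on a connected subvariety if and only if all its parts are.
\item A constant part is nonsingular everywhere.
\item Suppose that a part $v$ is nonsingular at $x$. Its fibre at $x$ is then the normalization of one irreducible component $w$ of $\CC_x$, and we say that $v$ \emph{defines} $w$. Every node of $\CC_x$ which lies on $w$ is the value at $x$ of a gluing node lying on $v$.
\end{enumerate}
\end{remark}

\subsection{The divisor of a node}

\begin{definition}
Let $f$ be a family on a reduced scheme $W$. A \emph{persistent node} over $W$ is a section $e$ of $\CC\to W$ such that $e(x)$ is a node of $\CC_x$ for every $x$. We denote by $N_e$ the line bundle on $W$ whose fibre at $x$ is the tensor product of the tangent lines to the two branches at $e(x)$.
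\end{definition}

\begin{lemma}
\label{antinef}
Let $f$ be a split family on a smooth projective curve and let $e$ be a persistent node. Then $\deg N_e\leq 0$. If $\deg N_e=0$, the parts on which $e$ lies are constant.
\end{lemma}

\begin{proof}
The section $e$ agrees with a gluing node at the generic point, hence everywhere. So $N_e^{-1}$ is the tensor product of the cotangent lines at two marked points of the parts, and Lemma \ref{psi} applies.
\end{proof}

\begin{lemma}
\label{divisor}
Let $f$ be a generically nonsingular family on a variety $X$. Let $W\subset X$ be a reduced projective subscheme and let $e$ be a persistent node over $W$. On some analytic neighbourhood of $W$ there is an effective Cartier divisor $D_e$, containing $W$ and supported in the discriminant, such that $\mathcal{O}(D_e)|_W\cong N_e$.
\end{lemma}

\begin{proof}
Let $\mathcal{S}$ be the locus of nodes in the universal curve. In a versal deformation a node has equation $xy=t$, where $t$ is a coordinate on the base. Hence $\mathcal{S}\to\Mst_{g,n}$ is locally on $\mathcal{S}$ the embedding of the divisor $t=0$. Its normal bundle is the tensor product of the tangent lines to the two branches \cite[Chapter XIII, \S 3]{acg}.

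Let $\Sigma\to X$ be the pull-back of this morphism. Locally on $\Sigma$ it is the embedding of the zero scheme of one function. This function is not a zero divisor, because $X$ is reduced and the discriminant is nowhere dense. The map $\Sigma\to X$ is injective on the compact set $e(W)$. It therefore embeds a neighbourhood of $e(W)$ as a Cartier divisor $D_e$ in a neighbourhood of $W$. The normal bundle of $D_e$ is the pull-back of that of $\mathcal{S}$.
\end{proof}

\begin{corollary}
\label{square}
Let $f$ be a generically nonsingular family on a smooth surface. Let $\sigma$ be a smooth projective curve contained in the discriminant, and assume that $f|_\sigma$ is split. Then $\sigma^2\leq 0$. If $\sigma^2=0$, then $f$ is constant on $\sigma$.
\end{corollary}

\begin{proof}
Let $e$ be a gluing node of $f|_\sigma$; there is at least one. Write $D_e=m\sigma+D'$, where $m\geq 1$ and $D'$ is effective and does not contain $\sigma$. Lemmas \ref{antinef} and \ref{divisor} give
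$$m\sigma^2\leq D_e\cdot\sigma=\deg N_e\leq 0.$$
If $\sigma^2=0$, then $\deg N_e=0$ for every gluing node. The fibres are connected, so every part contains a gluing node. Hence all the parts are constant.
\end{proof}

\section{Families along rational curves, I}
\label{ruled}

The goal of this section is to describe what happens when a rational curve moves in a complete family without breaking.

Let $S\to B$ be a $\PP^1$-bundle over a smooth projective curve. Let $F$ be the class of a fibre and let $\xi=-K_{S/B}$. These classes form a basis of the rational N\'eron--Severi group of $S$, and
$$\xi^2=0,\qquad F^2=0,\qquad \xi\cdot F=2.$$

\begin{definition}
A generically nonsingular family on $S$ is \emph{moving} if it is non-constant on the fibres of $S\to B$. It is \emph{sliding} if it is constant on these fibres but not on $S$.
\end{definition}

Thus $f$ is moving exactly when $L_f\cdot F>0$. If $f$ is sliding, then $L_f$ is numerically a positive multiple of $F$. In that case $f$ is non-constant on every section, and it is nonsingular along the whole of a general fibre.

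\begin{proposition}
\label{scroll}
Let $f$ be a moving family on $S$.
\begin{enumerate}
\item $L_f$ is numerically a positive multiple of $\xi$.
\item After a finite \'etale base change we have $S\cong\PP^1\times B$ over $B$.
\end{enumerate}
In particular, the image of any generically nonsingular family on $S$ has dimension at most one.
\end{proposition}

\begin{proof}
Let $D$ be the reduced union of the components of the discriminant which dominate $B$. By Lemma \ref{hyperbolic}, applied to a general fibre, we have $a:=D\cdot F\geq 3$.

Let $\Gamma$ be a component of $D$. Choose a finite cover $\Gamma'\to\Gamma$ by a smooth curve on which $f$ splits. The surface $S\times_B\Gamma'$ has a tautological section $\sigma$, and
$$\sigma^2=\deg(\Gamma'/\Gamma)\;\xi\cdot\Gamma.$$
By Corollary \ref{square} we get $\xi\cdot\Gamma\leq 0$, and $f$ is constant on $\Gamma$ if equality holds.

Now write $D\equiv\frac{a}{2}\xi+bF$, so that $\xi\cdot D=2b$ and $D^2=2ab$. Since $D$ is reduced and finite over $B$, the Riemann--Hurwitz formula for its normalization and adjunction give
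$$0\leq (K_{S/B}+D)\cdot D=2(a-1)b.$$
Hence $\xi\cdot D\geq 0$. It follows that $\xi\cdot\Gamma=0$ for every component $\Gamma$. So $\Gamma$ is numerically a positive multiple of $\xi$, and $L_f\cdot\Gamma=0$. This proves (1).

By (1) the image of $f$ is a curve. A general fibre $G$ of the Stein factorization of $\bar f$ is a smooth curve whose class is a multiple of $\xi$. We have $(K_{S/B}+G)\cdot G=0$, so $G$ is \'etale over $B$. Three such fibres give three disjoint sections after a finite \'etale base change. This proves (2).

For the last assertion, note that $L_f^2=0$ whether $f$ is moving, sliding or constant.
\end{proof}

On $\PP^1\times B$ the irreducible curves of $\xi$-degree zero are the curves $\{z\}\times B$. We call them \emph{horizontal}. Every moving family is constant on them.

\begin{corollary}
\label{both}
A split family on $S$ whose image is a surface has both a moving part and a sliding part.
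\end{corollary}

\begin{proof}
Otherwise the sum of the classes $L_v$ over all parts $v$ is a multiple of $\xi$ or a multiple of $F$, and so has square zero. But this sum is the pull-back of an ample class from the product of the moduli spaces of the parts.
\end{proof}

\section{Families along rational curves, II}
\label{breaking}

We now allow the rational curves to break. We first show that the limit of rational curves which leave the discriminant has no persistent node. Then we show that a sliding part tends to produce one. Together these facts bound the number of parameters of a rational curve.

\subsection{Smoothable families}

By a \emph{rational tree} we mean a connected projective nodal curve of arithmetic genus zero. A family on a rational tree is split on each irreducible component, by Lemma \ref{split}.

\begin{definition}
A family on a rational tree $R$ is \emph{smoothable} if there is a flat family of rational trees $\RR\to\Delta$ over a smooth pointed curve $(\Delta,0)$, with $\RR_0=R$ and with smooth general fibre, such that the given family extends to a generically nonsingular family on $\RR$.
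\end{definition}

\begin{proposition}
\label{nopersistent}
A smoothable family on a rational tree $R$ which has a persistent node over $R$ is constant.
\end{proposition}

\begin{proof}
Let $R_1,\dots,R_r$ be the components of $R$, and let $e$ be any persistent node over $R$. The divisor $D_e$ of Lemma \ref{divisor} is defined on a neighbourhood of $R$ in $\RR$. This neighbourhood contains the fibres $\RR_s$ for $s$ near $0$, and a general such fibre is irreducible and not contained in $D_e$. Therefore
$$\sum_i\deg N_e|_{R_i}=D_e\cdot\RR_0=D_e\cdot\RR_s\geq 0.$$
By Lemma \ref{antinef} every term on the left vanishes. So on each $R_i$ the parts containing $e$ are constant.

Fix $x\in R$. Let $P$ be the set of nodes of $\CC_x$ which extend to persistent nodes over $R$; by hypothesis it is not empty. We claim that if a component $w$ of $\CC_x$ contains a node $e(x)\in P$, then all nodes on $w$ belong to $P$.

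Choose a branch at $e(x)$ which lies on $w$. The two branches form an \'etale double cover of $R$, so this choice extends over $R$. Let $v_i$ be the part on $R_i$ which contains the chosen branch. It is constant, hence nonsingular everywhere. At a point of $R_i\cap R_j$ the parts $v_i$ and $v_j$ define the same component, namely the one containing the chosen branch. By Remark \ref{parts}(3), any node on $w$ can therefore be continued from one component of $R$ to the next. Since $R$ is a tree, it extends over $R$. This proves the claim.

As $\CC_x$ is connected, $P$ consists of all its nodes. Taking $x$ general on $R_i$, we see that every part on $R_i$ contains a node which persists over $R$. All these parts are constant by the first paragraph.
\end{proof}

\subsection{Crossing a joint}

Consider $\PP^1$-bundles over a smooth projective curve $T$, glued along sections. We call these sections \emph{joints}.

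\begin{lemma}
\label{crossing}
Let $S$ and $S'$ be $\PP^1$-bundles over $T$ glued along a joint $x$. Let $f$ be a family on $S\cup S'$ which is split on $S$ and on $S'$, and let $v$ be a sliding part on $S$. Then there is a part $v'$ on $S'$ such that
\begin{enumerate}
\item $v'$ is non-constant along $x$;
\item for general $t\in T$, both $v$ and $v'$ are nonsingular at $x(t)$, and they define the same component of $\CC_{x(t)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For general $t$ the part $v$ is nonsingular at $x(t)$ and defines a component $w_t$ of $\CC_{x(t)}$. Mark the normalization of $w_t$ by the preimages of all nodes and marked points. Since $v$ is sliding, these pointed curves fall into infinitely many isomorphism classes.

Let $v'$ be the part on $S'$ whose fibre at $x(t)$ contains $w_t$ for general $t$. A fixed stable curve has only finitely many components, so $v'$ is non-constant along $x$.

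It remains to show that $v'$ is nonsingular at $x(t)$ for general $t$. This is clear if $v'$ is sliding. If $v'$ is moving, its image is an irreducible curve by Proposition \ref{scroll}. Only finitely many points of this image represent singular curves, and $x$ maps onto it. The assertion follows.
\end{proof}

\begin{proposition}
\label{two}
Let $\RR\to T$ be the union of two $\PP^1$-bundles glued along a joint, and let $f$ be a family on $\RR$. Assume that $f$ is smoothable on the general fibre $\RR_t$. Then the image of $f$ has dimension at most one.
\end{proposition}

\begin{proof}
Write $\RR=S\cup S'$. After a base change we may assume that $f$ is split on both surfaces. Suppose that the image of $S$ is a surface. By Corollary \ref{both} there are a sliding part $v$ and a moving part on $S$. In particular $f$ is non-constant on $\RR_t$. Since $v$ is not the only part, it contains a gluing node $e$.

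Let $v'$ be given by Lemma \ref{crossing} and let $t$ be general. The node $e(x(t))$ lies on the component defined by $v'$, so it extends over $S'_t$ by Remark \ref{parts}(3). We obtain a persistent node over $\RR_t$, which contradicts Proposition \ref{nopersistent}.
\end{proof}

\subsection{Lines and conics}

Let $X$ be a projective variety with an ample line bundle $H$. Let $f$ be a generically nonsingular family of maximal variation on $X$. We denote by $U\subset X$ the dense open set on which $f$ is nonsingular and $\bar f$ is quasi-finite.

A \emph{system of rational curves} of degree $\delta$ on $X$ is a closed subvariety of the space of unpointed genus zero stable maps to $X$ \cite{fp}, whose general point is a map $\PP^1\to X$ of $H$-degree $\delta$ which is birational onto its image. We say that the system \emph{meets} $U$ if its general member does.

By \cite[Th\'eor\`eme 16.6]{lmb}, a system has a finite cover by a normal projective variety $K$ which carries a family of stable maps
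$$\RR\to K,\qquad u:\RR\to X.$$
If the system meets $U$, then $f\circ u$ is smoothable on \emph{every} fibre of $\RR\to K$. To see this, join the given point of $K$ to a general point by a curve and normalize that curve.

\begin{theorem}
\label{conics}
Let $\delta\in\{1,2\}$. A system of rational curves of degree $\delta$ which meets $U$ has dimension at most $\delta-1$.
\end{theorem}

\begin{proof}
The cycles $(\bar f\circ u)_*[\RR_t]$ define a morphism $c$ from $K$ to the Chow variety of $\Mco_{g,n}$ \cite[I.3]{ko}. An irreducible curve meeting $U$ is determined by its image up to finitely many choices, so $c$ is generically finite. If $c$ is non-constant on a curve $T\to K$, then the image of $f\circ u$ on $\RR_T$ has dimension two.

Let $\partial\subset K$ be the closed set over which $\RR_t$ is reducible. Proposition \ref{scroll} shows that
\begin{itemize}
\item[$(*)$] every complete curve in $K$ through a general point meets $\partial$.
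\end{itemize}
Indeed, over the normalization of a curve avoiding $\partial$ we would get a $\PP^1$-bundle carrying a generically nonsingular family with two-dimensional image.

If $\delta=1$, then $\partial$ is empty, and $(*)$ gives $\dim K=0$.

Let $\delta=2$. An unpointed genus zero stable map with a contracted component has at least three non-contracted ones. So over $\partial$ every fibre has exactly two components. By Proposition \ref{two}, applied after a finite base change, $c$ is constant on every curve in $\partial$. Hence $c(\partial)$ is finite. If $\dim K\geq 2$, there is a complete curve in $c(K)$ which passes through a general point and avoids $c(\partial)$. A component of its preimage contradicts $(*)$.
\end{proof}

\subsection{Rational curves of arbitrary degree}

The next theorem is not needed for Fano manifolds. It shows that the method gives a uniform bound in every degree.

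\begin{theorem}
\label{linear}
Assume that $f$ is finite. A system of rational curves of degree $\delta$ which meets $U$ has dimension at most $3\delta-3$. In particular, if $X$ is covered by rational curves of degree $\delta$, then $\dim X\leq 3\delta-2$.
\end{theorem}

\begin{proof}
Suppose that the number of nodes of $\RR_t$ is not constant on a closed subvariety of $K$. Each node has a local equation $xy=h$, so this number increases along a divisor of the subvariety. Starting from $K$ and repeating, we find a closed subvariety $Z$ on which it has a constant value $\nu$, with
\begin{equation}
\label{eq:codim}
\dim K\leq\dim Z+\nu.
\end{equation}
Replace $Z$ by a normal finite cover. We may then assume that $\RR_Z$ is obtained by gluing smooth $\PP^1$-fibrations $S_i\to Z$ along $\nu$ joints, and that $f\circ u$ is split on each $S_i$.

Call $S_i$ \emph{active} if $u$ does not contract its fibres. On each active $S_i$ choose a part $p_i$ which is non-constant on the fibres. This is possible because $f$ is finite. The image of $p_i$ is a curve: any point of $Z$ can be joined to a fixed general point by an irreducible curve, and Proposition \ref{scroll} shows that the two fibres have the same image.

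Let $\mu$ be the number of pairs $(i,x)$ where $S_i$ is active and $x$ is a joint on $S_i$. Each pair gives a morphism $\bar p_i\circ x$ from $Z$ to a curve. We claim that
\begin{equation}
\label{eq:mu}
\dim Z\leq\mu.
\end{equation}

Suppose not. Then through a general point of $Z$ there is a complete curve on which these $\mu$ morphisms are constant. Restrict everything to its normalization $T$, keeping the same notation. The parts remain generically nonsingular. By Proposition \ref{scroll}, after a further base change each active $S_i$ is $\PP^1\times T$ and its joints are horizontal. The other $S_i$ have no moving parts. Hence every moving part is constant along every joint on its surface.

We next show that there are no sliding parts. Suppose that $v_1$ is a sliding part on $S_1$. Lemma \ref{crossing} gives a part on each adjacent surface which is non-constant along the joint. That part must be sliding as well. Continuing along the tree, we obtain a sliding part $v_i$ on every $S_i$. For general $t$ these parts are nonsingular over $t$ and define the same components at the joints. There are two cases.
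\begin{itemize}
\item If $v_1$ contains no gluing node, each $v_i$ is the only part on $S_i$. Then $f\circ u$ is constant on $\RR_t$.
\item If $v_1$ contains a gluing node, this node extends over $\RR_t$ by Remark \ref{parts}(3). Then $f\circ u$ is constant on $\RR_t$ by Proposition \ref{nopersistent}.
\end{itemize}
Both are impossible, since $f$ is finite and $\delta>0$.

So every part is moving or constant. On an active $S_i$ it follows that $u$ is constant on the horizontal curves. On any other $S_i$ the map $u$ is constant. Such an $S_i$ has at least three disjoint joints, by stability, so it too is a product with horizontal joints. Thus all the stable maps parametrized by $T$ are isomorphic. This contradicts the finiteness of $K$ over the space of stable maps, and proves \eqref{eq:mu}.

Finally, let $a$ be the number of active $S_i$ and $b$ the number of the others. Then $a\leq\delta$, $\nu=a+b-1$ and $\mu\leq 2\nu-3b$. By \eqref{eq:codim} and \eqref{eq:mu},
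$$\dim K\leq 3\nu-3b=3a-3\leq 3\delta-3.$$
The last assertion holds because a covering system meets $U$ and has dimension at least $\dim X-1$.
\end{proof}

\section{Fano manifolds and examples}
\label{fano}

In this section we apply Theorem \ref{conics} with $H=-K_X$. We begin with a lemma that disposes of the del Pezzo surfaces of large degree.

\begin{lemma}
\label{action}
A smooth projective surface $X$ with a non-trivial action of $\mathbb{G}_m$ carries no generically nonsingular family of maximal variation.
\end{lemma}

\begin{proof}
Let $f$ be such a family. It is non-constant on a general orbit, so a general orbit meets the discriminant by Lemma \ref{hyperbolic}. Hence the discriminant has a component $\Gamma$ such that $\mathbb{G}_m\times\Gamma\to X$ is dominant.

Choose a finite cover $\Gamma'\to\Gamma$ by a smooth curve on which $f$ splits. Apply Corollary \ref{square} to the curve $\{1\}\times\Gamma'$ in $\mathbb{G}_m\times\Gamma'$. It shows that $L_f\cdot\Gamma=0$. The same then holds for all translates of $\Gamma$. These cover a dense subset of $X$, which contradicts maximal variation.
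\end{proof}

\begin{theorem}
\label{main}
Let $X$ be a complex Fano manifold of dimension $d\geq 1$. Assume that $X$ carries a family of stable pointed curves with smooth general fibre and maximal variation. Then $d\leq 2$. More precisely, $X$ is $\PP^1$ or a del Pezzo surface of degree at most $5$.
\end{theorem}

\begin{proof}
Let $f$ be the family and define $U$ as in section \ref{breaking}. By Mori's theorem $X$ is covered by rational curves (\cite{mo}, \cite[II.5]{ko}). Fix $x\in U$ and let $C$ be a rational curve through $x$ for which $\delta=-K_X\cdot C$ is minimal.

We use the standard deformation estimates \cite[II.1]{ko}. At the normalization of $C$, the scheme $\operatorname{Hom}(\PP^1,X)$ has dimension at least $\delta+d$. The subscheme of maps sending a chosen preimage of $x$ to $x$ has dimension at least $\delta$.

We first show that $\delta\leq 2$. Consider the projective scheme of one-pointed genus zero stable maps of degree $\delta$ which send the marked point to $x$. Any such map has a non-contracted component whose image contains $x$. By the minimality of $\delta$, this is the only non-contracted component and it maps birationally onto its image. By stability there are no contracted components. So all the sources are smooth.

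This scheme has dimension at least $\delta-2$. If $\delta\geq 3$, it contains a complete curve. After a finite cover we get a $\PP^1$-bundle $S$ over a smooth projective curve and a morphism $u:S\to X$. Each rational curve through $x$ accounts for only finitely many of the pointed maps, so $u(S)$ is a surface containing $x$. Since $x\in U$, the family $f\circ u$ is generically nonsingular and has two-dimensional image. This contradicts Proposition \ref{scroll}.

The curve $C$ belongs to a system of rational curves of dimension at least $\delta+d-3$, and this system meets $U$. Theorem \ref{conics} now gives
$$\delta+d-3\leq\delta-1,$$
that is, $d\leq 2$. Del Pezzo surfaces of degree at least $6$ are toric, so they are excluded by Lemma \ref{action}.
\end{proof}

\begin{corollary}
\label{rankone}
Let $X$ be a Fano manifold of Picard number one and dimension at least two. Then every morphism $X\to\Mst_{g,n}$ is constant.
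\end{corollary}

\begin{proof}
A connected finite \'etale cover of $X$ is again Fano, and so has $\chi(\mathcal{O})=1$ by Kodaira vanishing. Hence its degree is one. By Lemma \ref{split} every family on $X$ is split. A non-constant part would be finite, since $X$ has Picard number one. Theorem \ref{main} would then make $X$ a del Pezzo surface of degree at most $5$, and these have Picard number at least $5$.
\end{proof}

Here the general fibre is not assumed to be smooth. The corollary applies, for instance, to $\PP^m$ for $m\geq 2$ and to all smooth Fano complete intersections of dimension at least three in projective space.

\begin{remark}
Both bounds in Theorem \ref{main} are attained, since $\Mco_{0,5}$ is the del Pezzo surface of degree $5$. The theorem fails for singular general fibres: gluing $m$ four-pointed rational curves in a chain gives a finite family on $(\PP^1)^m$.

It also fails if $-K_X$ is only nef and big. Indeed, on the threefold $\Mco_{0,6}$ we have $-K=\frac25B_2+\frac15B_3$, where $B_j$ is the sum of the boundary divisors with $j$ marked points on one side. This class is big, and it has degree $0$ or $1$ on the one-dimensional strata, which generate the cone of curves \cite{km}. We do not know whether the dimension of $X$ is bounded when $-K_X$ is nef.
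\end{remark}

\begin{remark}
Corollary \ref{rankone} is false for coarse moduli spaces. Let the symmetric group $\mathfrak{S}_m$ act faithfully on a smooth curve $C$ of genus at least two, and let $y\in C$ have trivial stabilizer. Given stable one-pointed curves $E_1,\dots,E_m$ of genus one, attach a copy of $E_{\sigma(1)}$ to $C$ at $\sigma(y)$ for each $\sigma\in\mathfrak{S}_m$. This defines a finite $\mathfrak{S}_m$-invariant morphism $(\Mco_{1,1})^m\to\Mco_g$ for some $g$. Since $\Mco_{1,1}\cong\PP^1$, it descends to a finite morphism $\PP^m\to\Mco_g$.

The image lies in the boundary. Our method says nothing about morphisms from Fano manifolds to $\Mco_g$ which meet the interior and do not lift to the stack.
\end{remark}

\appendix

\section{}
\label{app}

We use Arakelov's theorem in the following form (\cite{ar}; see also \cite[Theorem 6.33]{hm}). Let $\CC\to B$ be a non-constant, generically nonsingular family of unpointed stable curves of genus $g\geq 2$ on a smooth projective curve. Then $\omega_{\CC/B}$ is ample.

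\begin{proof}[Proof of Lemma \ref{psi}]
The statement is unaffected by finite base change. A constant family becomes trivial after such a base change, so $\deg f^*\psi_i=0$ in that case. We assume that $f$ is non-constant and prove that $\deg f^*\psi_i>0$, by induction on $n$.

For $(g,n)=(0,3)$ there is nothing to prove. On $\Mst_{1,1}$ the class $12\psi_1$ is the class of the boundary, which a non-constant family meets.

Let $g\geq 2$ and $n=1$. Then $f$ amounts to a family $\CC\to B$ of unpointed stable curves together with a section $s$, and $f^*\psi_1=s^*\omega_{\CC/B}$. If $\CC\to B$ is non-constant, we apply Arakelov's theorem. Otherwise we may assume that $\CC=C\times B$. Then $s$ is a non-constant map $B\to C$, and $\deg f^*\psi_1=(2g-2)\deg s>0$.

In the remaining cases choose $j\neq i$, and let $\pi:\Mst_{g,n}\to\Mst_{g,n-1}$ forget the $j$-th point. We have
$$\psi_i=\pi^*\psi_i+D_{ij},$$
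where $D_{ij}$ is the boundary divisor on which the $i$-th and $j$-th points come together \cite[Chapter XVII]{acg}. Since $f$ is generically nonsingular, $\deg f^*D_{ij}\geq 0$. If $\pi\circ f$ is non-constant, we conclude by induction. Otherwise we may assume that $\pi\circ f$ is trivial, with smooth fibre $C$. Then $f$ is given by a non-constant map $B\to C$, and $\deg f^*D_{ij}$ is the degree of this map.
\end{proof}

\end{document}
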